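# The coarea formula for Sobolev functions on metric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmayli, Ikonen and Rajala proved a coarea inequality for monotone functions with a $p$-integrable upper gradient on a metric surface. They obtained the sharp constant $4/\pi$ for $p\ge2$ and expected it to hold for $1\le p<2$. We prove this. We then replace the inequality by an exact formula, valid for every $p\ge1$ and every Sobolev function, without monotonicity or continuity. In the formula one removes an explicit set of pinch points that depends only on the surface. We also obtain a sharp reverse inequality, show that minimal weak upper gradients do not depend on $p$, and show that the inequality for monotone functions fails in every dimension $n\ge3$.

## 1. Introduction

A *metric surface* $X$ is a separable metric space that is a topological $2$-manifold without boundary and on which $\mathcal H^2$ is locally finite. Hausdorff measures are normalized to agree with Lebesgue measure in Euclidean space.

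A Borel function $\rho\ge0$ is an *upper gradient* of $u\colon X\to\mathbb R$ if $|u(x)-u(y)|\le\int_\gamma\rho\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$. It is a *$p$-weak* upper gradient if this holds outside a curve family of zero $p$-modulus.

The function $u$ is *weakly monotone* if $\sup_Vu\le\sup_{\partial V}u<\infty$ and $\inf_Vu\ge\inf_{\partial V}u>-\infty$ for all relatively compact open sets $V$. It is *monotone* if it is also continuous. For continuous $u$, let $\mathcal A_u$ be the union of the nondegenerate components of its level sets.

### Previous results

Let $\rho$ be a locally $p$-integrable $p$-weak upper gradient of $u$. Consider the inequality
$$
\int_{\mathbb R}^*\int_{L_t}g\,d\mathcal H^1\,dt\le\kappa\int_Xg\rho\,d\mathcal H^2\qquad\text{for all Borel }g\colon X\to[0,\infty].\tag{1}
$$

* Esmayli, Ikonen and Rajala [EIR, Theorem 1.3 and Sections 3–4] proved (1) for weakly monotone $u$ and $L_t=u^{-1}(t)$. Their constant is $800/\pi$ for $p\ge1$, and the sharp $4/\pi$ for $p\ge2$. Without monotonicity, (1) can fail on full level sets even for Lipschitz $u$ [EIR, Theorem 5.3].
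* Meier and Ntalampekos [MN, Theorem 1.6] proved (1) with $\kappa=4/\pi$ for continuous $u$, $L_t=u^{-1}(t)\cap\mathcal A_u$, and $p\ge2$.
* Meier and Rajala [MR, Theorem 1.8] showed that some countably $2$-rectifiable subset of $X$ contains $\mathcal H^1$-almost all of every rectifiable curve. On this set, Lytchak and Soultanis [LS, Section 3] identified the norm that computes minimal $2$-weak upper gradients with the tangent norm.

The sharp inequalities above are proved by composing $u$ with the weakly quasiconformal parametrization of Ntalampekos and Romney [NR]. This is why they require $p\ge2$. We do not use uniformization.

### New results

**Theorem A.** *Let $1\le p\le\infty$, and let $\rho$ be a locally $p$-integrable $p$-weak upper gradient of $u\colon X\to\mathbb R$. Then (1) holds with $\kappa=4/\pi$ in each of the following cases:*

1. *$u$ is continuous and $L_t=u^{-1}(t)\cap\mathcal A_u$;*
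2. *$u$ is weakly monotone and $L_t=\overline{u^{-1}(t)}$.*

The exact formula needs three definitions.

A *disc* is a set $D\subset X$ homeomorphic to the closed unit disc. Its boundary circle is $\partial D$, and $D^\circ=D\setminus\partial D$ is open in $X$. Let $R_k$ be the set of $x\in X$ such that
$$
\operatorname{dist}(x,\partial D)\le k\operatorname{diam}\partial D\quad\text{for every disc }D\ni x\text{ with }\operatorname{diam}D<1/k .
$$
Each $R_k$ is closed. Put $R=\bigcup_{k\ge1}R_k$. We call the points of $X\setminus R$ *pinch points*.

We call $u\colon X\to\mathbb R$ a *Sobolev function* if it has a locally integrable upper gradient and is Borel outside an $\mathcal H^1$-null set. The null set is allowed only to include all the functions of Theorem A(2). It affects none of the integrals below.

Suppose that $A\subset\mathbb R^2$ is compact, $\phi\colon A\to R$ is bi-Lipschitz, and $v=u\circ\phi$ is Lipschitz. For almost every $z\in A$, the metric differential of $\phi$ is a norm $\|\cdot\|_z$ with unit ball $B_z$. At $x=\phi(z)$ put
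$$
|du|(x)=\max_{\xi\in B_z}\nabla v(z)\cdot\xi,\qquad Ju(x)=\frac{|B_z|}{\pi}\,\|\nabla v(z)^\perp\|_z .\tag{2}
$$
Here $|B_z|$ is Lebesgue measure and $\perp$ is rotation by a right angle. By the chain rule, these quantities are almost everywhere independent of $\phi$. Set $|du|=Ju=0$ on $X\setminus R$.

**Theorem B.** *The set $R$ is countably $2$-rectifiable and contains $\mathcal H^1$-almost all of every rectifiable curve. Every Sobolev function $u$ has the following properties.*

**(a)** *Up to an $\mathcal H^2$-null set, $R$ is a countable union of bi-Lipschitz images of compact planar sets, on each of which $u$ is Lipschitz. Thus $|du|$ and $Ju$ are defined almost everywhere.*

**(b)** *If $1\le p\le\infty$ and $u$ has a locally $p$-integrable $p$-weak upper gradient, then the minimal one is $|du|$.*

**(c)** *For every Borel $g\colon X\to[0,\infty]$,*
$$
\int_{\mathbb R}\int_{u^{-1}(t)\cap R}g\,d\mathcal H^1\,dt=\int_Xg\,Ju\,d\mathcal H^2 .\tag{3}
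$$
*Moreover $\frac2\pi|du|\le Ju\le\frac4\pi|du|$ almost everywhere, and both constants are sharp.*

**(d)** *In both cases of Theorem A, the sets $L_t$ and $u^{-1}(t)\cap R$ differ by an $\mathcal H^1$-null set for almost every $t$.*

In particular, a monotone function with minimal $p$-weak upper gradient $\rho_u$, for any $p\ge1$, satisfies
$$
\frac2\pi\int_Xg\rho_u\,d\mathcal H^2\le\int_{\mathbb R}\int_{u^{-1}(t)}g\,d\mathcal H^1\,dt\le\frac4\pi\int_Xg\rho_u\,d\mathcal H^2 .\tag{4}
$$

If $X$ is linearly locally contractible, then $R=X$. Indeed, the boundary of a small disc around $x$ cannot be contracted within a coordinate neighbourhood without meeting $x$. On such surfaces (3) and (4) therefore hold on the full level sets of every Sobolev function.

Dimension two is essential.

**Theorem C.** *For each $n\ge3$ there are a metric space $Y$ homeomorphic to $\mathbb R^n$ with locally finite $\mathcal H^n$, a monotone $1$-Lipschitz function $u$ on $Y$, and a compact set $C\subset Y$ with the following properties. The function $\chi_{Y\setminus C}$ is an upper gradient of $u$, but $\mathcal H^{n-1}(C\cap u^{-1}(t))\ge1$ for a set of $t$ of positive measure.*

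Theorem A is new for $1\le p<2$. The existence of some rectifiable set carrying all curves is due to [MR], and the case $p=2$ of Theorem B(b) corresponds to [LS]. To my knowledge, the explicit set $R$, the formula (3), the reverse inequality in (4), the independence of $p$, and Theorem C are new. In general metric measure spaces, minimal weak upper gradients do depend on $p$ [DS]. We borrow ideas from [MR] and [LS] where indicated, but do not rely on their results.

## 2. Preliminaries

Curves have compact parameter intervals, and rectifiable curves are parametrized by arclength. An *arc* is a nonconstant injective curve or its trace. We write
$$
\operatorname{lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)} .
$$
Fix a dense sequence $(a_i)$ in $X$ and put $d_i=d(a_i,\cdot)$. Monotone convergence and Fatou's lemma hold for upper integrals. We use the following standard facts.

**(F1) Eilenberg's inequality** ([F, 2.10.25], [EIR, Lemma 5.2]). If $f$ is a real Lipschitz function on a closed set $Y\subset X$ and $g\ge0$ is Borel, then
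$$
\int^*_{\mathbb R}\int_{f^{-1}(s)}g\,d\mathcal H^1\,ds\le\frac4\pi\int_Yg\operatorname{lip}f\,d\mathcal H^2 .
$$
Also, almost every fibre of a Lipschitz map $X\to\mathbb R^2$ is countable.

**(F2) Continua** (see [AT, Section 4.4] and [EIR, Section 2]). A continuum $K$ satisfies $\operatorname{diam}K\le\mathcal H^1(K)$. If $\mathcal H^1(K)<\infty$, then $K$ is the trace of a rectifiable curve, hence locally connected, and $K$ is the union of an $\mathcal H^1$-null set and countably many rectifiable arcs.

We also use *boundary bumping*. In a connected metric space, a compact ball $\overline B(x,r)$ that is not the whole space contains a continuum through $x$ of diameter at least $r$.

**(F3) Plane topology.** If a compact subset of $S^2$ separates two points, then so does one of its components. If a locally connected continuum separates them, then so does a Jordan curve in it [Wi, II.5.20 and IV.6.7]. If $\{x\}$ is a component of a compact set $Z\subset\mathbb R^2$, then arbitrarily small Jordan curves disjoint from $Z$ surround $x$ [Wh, Corollary 3.11, p. 35].

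**(F4) Metric differentiation** [K]. If $A\subset\mathbb R^m$ is measurable and $\phi\colon A\to X$ is Lipschitz, then for almost every $z\in A$ there is a seminorm $\|\cdot\|_z$ with
$$
d(\phi(y),\phi(y'))=\|y-y'\|_z+o(|y-z|+|y'-z|),\qquad y,y'\in A .
$$
The area formula holds. In particular, if $m=2$ and $\phi$ is bi-Lipschitz, then $\mathcal H^2(\phi(E))=\int_E\pi|B_z|^{-1}dz$. For a rectifiable curve $\gamma$ we have $\|1\|_\tau=\sup_i|(d_i\circ\gamma)'(\tau)|=1$ for almost every $\tau$ [AT, proof of Theorem 4.1.6].

**(F5) Fuglede's lemma** (see [EIR, Section 2]). A curve family has zero $p$-modulus if and only if some nonnegative Borel $\omega\in L^p_{\rm loc}$ has infinite integral on each of its curves. So if $\rho\in L^p_{\rm loc}$ is a $p$-weak upper gradient, there is such an $\omega$ for which $\rho+\varepsilon(1+\omega)$ is an upper gradient for every $\varepsilon>0$.

**(F6) Compact subsets** [H]. In a compact metric space, a Borel set of positive $\mathcal H^1$-measure contains a compact set of positive $\mathcal H^1$-measure.

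Let $f\colon X\to\mathbb R$ be continuous. By boundary bumping, $\mathcal A_f$ is the union of the nondegenerate continua on which $f$ is constant. Those of diameter at least $1/j$ inside a fixed compact set have compact union, by Blaschke's selection theorem. Hence $\mathcal A_f$ is Borel.

**Lemma 1.** *Let $D$ be a disc, $f\colon D\to\mathbb R$ continuous, and $s\in\mathbb R$.*

*(a) Let $K\subset D^\circ$ be a continuum with $\min_Kf<s<\max_Kf$. Then $K$ meets a nondegenerate continuum in $f^{-1}(s)$. If $\mathcal H^1(f^{-1}(s))<\infty$, then some point of $K$ is a non-endpoint of a rectifiable arc in $f^{-1}(s)$.*

*(b) If $\mathcal H^1(f^{-1}(s))<\infty$ and $f(x)<s<\min_{\partial D}f$, then $x$ is an interior point of a disc $D'\subset D$ with $\partial D'\subset f^{-1}(s)$.*

*Proof.* Collapse $\partial D$ to a point $*$, using the metric
$$
\min\{d(x,y),\ \operatorname{dist}(x,\partial D)+\operatorname{dist}(y,\partial D)\}.
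$$
The quotient is a sphere. The quotient map is $1$-Lipschitz and is an embedding on $D^\circ$.

In (a), the image of $f^{-1}(s)\cup\partial D$ separates two points of $K$. By (F3), one of its components does too. This component is nondegenerate and meets $K$ at a point other than $*$. Boundary bumping gives the first claim. If the component has finite $\mathcal H^1$-measure, then by (F2) and (F3) it contains a Jordan curve separating the same two points. That curve meets $K$, and a short subarc gives the second claim.

In (b), the set $f^{-1}(s)$ separates $x$ from $*$. In the same way it contains a Jordan curve separating them. Apply the Schoenflies theorem. ∎

Applying (a) to $K=\gamma([\tau-\varepsilon,\tau+\varepsilon])$ with $\varepsilon$ small gives a *crossing principle*. If $f\colon X\to\mathbb R$ is continuous, $\gamma$ is a curve, and $\tau$ is an interior parameter, then
$$
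(f\circ\gamma)'(\tau)\text{ exists and is nonzero}\quad\Longrightarrow\quad\gamma(\tau)\in\mathcal A_f .\tag{5}
$$

## 3. The sharp inequality

Let $u$ be a Sobolev function, and let $\rho$ be a locally integrable upper gradient of $u$ with $\inf\rho>0$. For open $V\subset X$ put
$$
m_t(V)=\liminf_{h\downarrow0}\frac1{2h}\int_{V\cap\{|u-t|<h\}}\rho\,d\mathcal H^2 .
$$
This set function is monotone, and superadditive on disjoint open sets. If $V$ is relatively compact, Lebesgue differentiation of the push-forward of $\rho\chi_V\mathcal H^2$ under $u$ gives
$$
\int_{\mathbb R}m_t(V)\,dt\le\int_V\rho\,d\mathcal H^2 .\tag{6}
$$

If a rectifiable curve $\gamma$ starts in $u^{-1}(t)$ and $0<h\le\int_\gamma\rho\,ds<\infty$, then
$$
\int_\gamma\rho\,\chi_{\{|u-t|<h\}}\,ds\ge h .\tag{7}
$$
This is clear if $\gamma$ stays in $\{|u-t|<h\}$. Otherwise, since $u\circ\gamma$ is continuous, apply the upper gradient inequality up to the first time that $|u-t|=h$.

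The next lemma is the source of the sharp constant. A continuum in a level set of $u$ is crossed by metric spheres, and each crossing lets us use (7) twice.

**Lemma 2.** *Let $V$ be open, $D$ a disc, and $K\subset V\cap D^\circ$ a continuum on which $u=t$ holds $\mathcal H^1$-almost everywhere. Then $\operatorname{diam}K\le\frac4\pi m_t(V)$.*

*Proof.* Choose $a,b\in K$ with $d(a,b)=\operatorname{diam}K$, and let $f=d(a,\cdot)$. For almost every $s\in(0,\operatorname{diam}K)$, two things hold. First, $u=t$ on $K\cap f^{-1}(s)$, because $f$ maps $\mathcal H^1$-null sets to null sets. Second, by (F1),
$$
\int_{D\cap f^{-1}(s)}(1+\rho)\,d\mathcal H^1<\infty .
$$

Fix such an $s$. Lemma 1(a) gives two rectifiable arcs in $V\cap D\cap f^{-1}(s)$ that start at the same point of $K$ and are otherwise disjoint. The integral of $\rho$ over each is positive and finite. By (7), for all sufficiently small $h$,
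$$
\frac1{2h}\int_{f^{-1}(s)}\rho\,\chi_{V\cap\{|u-t|<h\}}\,d\mathcal H^1\ge1 .
$$
Now integrate in $s$. Fatou's lemma, along a sequence $h\to0$ realizing $m_t(V)$, and (F1) give the claim. ∎

**Proposition 3.** *Suppose that $m_t(V)<\infty$ for all relatively compact open $V$. Let $Z$ be a closed set on which $u=t$ holds $\mathcal H^1$-almost everywhere, and let $Z'$ be the union of the nondegenerate continua in $Z$. Then $Z'$ is a countable union of rectifiable curves, and*
$$
\mathcal H^1(Z'\cap V)\le\tfrac4\pi m_t(V)\quad\text{for every open }V .
$$

*Proof.* Let $K_1,\dots,K_n\subset Z\cap V$ be disjoint continua, each contained in the interior of a disc. They have disjoint open neighbourhoods in $V$. Lemma 2 and superadditivity give
$$
\sum_i\operatorname{diam}K_i\le\tfrac4\pi m_t(V).\tag{8}
$$

Cover $X$ by the interiors of countably many compact sets $Q$, each contained in the interior of a disc $D$. By boundary bumping, $Z'$ is the union of the nondegenerate components of the sets $Z\cap Q$. By (8) there are only countably many such components.

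Let $K$ be one of them, and put $M=\frac4\pi m_t(D^\circ)$. For $0<r<\frac12\operatorname{diam}K$, choose a maximal $3r$-separated set $\{x_1,\dots,x_n\}\subset K$. The disjoint sets $K\cap\overline B(x_i,r)$ contain continua of diameter at least $r$, so $nr\le M$ by (8). The balls $B(x_i,3r)$ cover $K$. Letting $r\to0$ gives $\mathcal H^1(K)\le6M$. By (F2), $K$ is the trace of a rectifiable curve.

Up to a null set, $Z'$ is therefore a countable union of rectifiable arcs $\alpha_i\subset Z'$. The sets $(V\cap\alpha_i)\setminus\bigcup_{j<i}\alpha_j$ are disjoint, and each is relatively open in its arc. The length of each is the supremum of the sums of the diameters of finitely many disjoint short compact subarcs. Now (8) gives the stated bound. ∎

By (6), the hypothesis on $m_t$ holds for almost every $t$.

**Proof of Theorem A.** It suffices to prove
$$
\int^*_{\mathbb R}\mathcal H^1(L_t\cap V)\,dt\le\frac4\pi\int_V\rho\,d\mathcal H^2\tag{9}
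$$
for relatively compact open $V$. Outer regularity, subadditivity and monotone convergence then give (1). By (F5), in proving (9) we may assume that $\rho$ is an upper gradient with $\inf\rho>0$.

In case (1), apply Proposition 3 to $Z=u^{-1}(t)$ and use (6).

In case (2), let $u_*\le u\le u^*$ be the lower and upper semicontinuous envelopes of $u$. We first show that
$$
\mathcal H^1(\{u_*<u^*\})=0,\tag{10}
$$
using the oscillation argument of [EIR, Section 3].

Fix $\delta>0$ and a point $x$ of the closed set $\Delta=\{u^*-u_*\ge\delta\}$. For almost every small $s$, Lemma 1(b) gives a disc around $x$ with rectifiable boundary contained in $\{d(x,\cdot)=s\}$. By weak monotonicity, the oscillation of $u$ on this boundary is at least $\delta$. So is the integral of $\rho$ over it. By (F1),
$$
\int_{B(x,r)}\rho\,d\mathcal H^2\ge\frac{\pi\delta r}4\quad\text{for all small }r .
$$
The $5r$-covering lemma yields $\mathcal H^1(\Delta\cap W)\le\frac{40}{\pi\delta}\int_W\rho\,d\mathcal H^2$ for every open $W$. Thus $\Delta$ has locally finite length, so $\mathcal H^2(\Delta)=0$. We can then choose $W\supset\Delta$ with $\int_W\rho\,d\mathcal H^2$ arbitrarily small. This proves (10). In particular, $u$ is a Sobolev function in our sense.

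The closed set $Z_t=\{u_*\le t\le u^*\}$ contains $\overline{u^{-1}(t)}$. By (10), $u=t$ holds $\mathcal H^1$-almost everywhere on it. We claim that $Z_t'=Z_t$.

If $x\in Z_t\setminus Z_t'$, then (F3) gives a disc $D$ with $x\in D^\circ$ and $\partial D\cap Z_t=\emptyset$. The connected set $\partial D$ lies in one of the disjoint open sets $\{u_*>t\}$ and $\{u^*<t\}$. In the first case,
$$
u_*(x)\ge\inf_{D^\circ}u\ge\inf_{\partial D}u\ge\min_{\partial D}u_*>t,
$$
which contradicts $x\in Z_t$. The second case is symmetric. So $Z_t'=Z_t$, and (9) follows from Proposition 3 and (6). ∎

The proof also shows that, in both cases and for almost every $t$,
$$
L_t\text{ is covered by countably many rectifiable curves, and }\mathcal H^1(L_t\setminus u^{-1}(t))=0.\tag{11}
$$
In case (1) the curves lie in $u^{-1}(t)$. This applies in particular to Lipschitz functions.

## 4. Curves and null sets in $R$

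The first lemma uses the curve-regular points of [MR].

**Lemma 4.** *If $\gamma$ is a rectifiable curve, then $\gamma(\tau)\in R$ for almost every $\tau$.*

*Proof.* By (F4), almost every parameter, translated to $0$, has the following property for some $\delta>0$:
$$
d(\gamma(\sigma),\gamma(\tau))\ge\tfrac12(\tau-\sigma)\quad\text{whenever }-\delta\le\sigma\le0\le\tau\le\delta .
$$
A disc $D\ni\gamma(0)$ of diameter less than $\delta/2$ omits $\gamma(\pm\delta)$. So $\partial D$ contains points $\gamma(\sigma)$ and $\gamma(\tau)$ with $-\delta\le\sigma\le0\le\tau\le\delta$. Then
$$
\operatorname{dist}(\gamma(0),\partial D)\le\min\{-\sigma,\tau\}\le\tfrac12(\tau-\sigma)\le\operatorname{diam}\partial D .
$$
Hence $\gamma(0)\in R_k$ for large $k$. ∎

The next lemma bounds the Hausdorff content $\mathcal H^1_\infty$ by the $1$-modulus, without a Poincaré inequality. The chain construction in its proof is the one used in [E] and [EP].

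**Lemma 5.** *Let $D$ be a disc with $\operatorname{diam}D<1/k$, and let $E\subset R_k\cap D^\circ$ be compact. Let $w\ge0$ be Borel, with $\int_\gamma w\,ds\ge1$ for every rectifiable curve in $D$ from $E$ to $\partial D$. Then*
$$
\mathcal H^1_\infty(E)\le9k\int_Dw\,d\mathcal H^2 .
$$

*Proof.* Assume that $E\ne\emptyset$ and that $w$ is integrable. By the Vitali–Carathéodory theorem, we may assume that $w$ is lower semicontinuous and $w\ge\varepsilon>0$. Choose continuous functions $w_j$ on $D$ with $\varepsilon\le w_j\uparrow w$. Put
$$
f_j(x)=\min\Big\{\tfrac12,\ \inf\sum_{i<n}w_j(x_i)\,d(x_i,x_{i+1})\Big\},
$$
where the infimum is over chains $x_0\in E,\ x_1,\dots,x_n=x$ in $D$ with steps at most $1/j$. Then $f_j=0$ on $E$, and
$$
|f_j(x)-f_j(y)|\le\max\{w_j(x),w_j(y)\}\,d(x,y)\quad\text{if }d(x,y)\le1/j .
$$
So $f_j$ is Lipschitz and $\operatorname{lip}f_j\le w$.

We claim that $f_j=\frac12$ on $\partial D$ for some $j$. Otherwise, for each $j$ there is a $1/j$-chain from $E$ to $\partial D$ whose weighted sum is less than $\frac12$. Its length is at most $1/(2\varepsilon)$. Embed $D$ isometrically in a Banach space and interpolate the chains linearly. The resulting curves lie in the closed convex hull of $D$, which is compact. After constant-speed parametrization, a subsequence converges uniformly to a rectifiable curve $\gamma$ in $D$ from $E$ to $\partial D$.

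Fix $l$ and extend $w_l$ to a nonnegative continuous function on the hull. Since $w_l\le w_j$ for $j\ge l$, uniform continuity and lower semicontinuity of weighted length give $\int_\gamma w_l\,ds\le\frac12$. Letting $l\to\infty$ contradicts the hypothesis. This proves the claim.

Let $f=f_j$ be as in the claim. By (F1) there is $s\in(0,\frac12)$ with $\mathcal H^1(f^{-1}(s))\le3\int_Dw\,d\mathcal H^2$. By Lemma 1(b), each $x\in E$ lies in a disc $D'\subset D$ whose boundary is contained in a nondegenerate component $K$ of $f^{-1}(s)$. Since $x\in R_k$, we get $\operatorname{dist}(x,K)\le k\operatorname{diam}K$. Summing over the countably many nondegenerate components,
$$
\mathcal H^1_\infty(E)\le(2k+1)\sum_K\operatorname{diam}K\le3k\,\mathcal H^1(f^{-1}(s))\le9k\int_Dw\,d\mathcal H^2 .\qquad∎
$$

**Proposition 6.** *If $u$ is a Sobolev function and $N\subset R$ is $\mathcal H^2$-null, then $\mathcal H^1(N\cap u^{-1}(t))=0$ for almost every $t$.*

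*Proof.* We may assume that $N$ is a Borel subset of $R_k\cap D^\circ$, where $D$ is a disc with $\operatorname{diam}D<1/k$. Take a locally integrable upper gradient $\rho\ge1$. Choose open sets $V_j$ with $N\subset V_j\subset D^\circ$ and $\int_{V_j}\rho\,d\mathcal H^2<2^{-j}$. By (6), $m_t(V_j)\to0$ for almost every $t$. Fix such a $t$.

Let $E\subset N\cap u^{-1}(t)$ be compact and nonempty, and let $0<h<\operatorname{dist}(E,X\setminus V_j)$. Every rectifiable curve from $E$ to $\partial D$ has an initial subcurve of length $h$ inside $V_j$. By (7), the function
$$
w=h^{-1}\rho\,\chi_{V_j\cap\{|u-t|<h\}}+\varepsilon\rho
$$
satisfies the hypothesis of Lemma 5. The second term handles the curves on which $\rho$ is not integrable.

Let $\varepsilon\to0$ and then take the lower limit as $h\to0$. This gives $\mathcal H^1_\infty(E)\le18k\,m_t(V_j)$ for all $j$. Hence $\mathcal H^1(E)=0$, and (F6) completes the proof. ∎

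## 5. Charts and Lipschitz pieces

Call a map on a subset of $\mathbb R^m$ *countably Lipschitz* if its domain is the union of a Lebesgue null set and countably many measurable sets on which it is Lipschitz. These sets may be taken compact.

The next lemma is a metric-valued form of Stepanov's theorem on approximate partial derivatives; compare [F, 3.1.4].

**Lemma 7.** *Let $\psi$ be a Borel map from a Borel set $A\subset\mathbb R^2$ to a separable metric space. If $\psi$ is countably Lipschitz on almost every horizontal line and almost every vertical line, then $\psi$ is countably Lipschitz.*

*Proof.* Let $A_k$ consist of those $z\in A$ such that, for $i=1,2$ and all $0<r<1/k$,
$$
\big|\{\tau\in(-r,r):\ z+\tau e_i\in A,\ d(\psi(z+\tau e_i),\psi(z))\le k|\tau|\}\big|\ge\tfrac74r .
$$
It suffices to test rational $r$, so $A_k$ is Borel. By the Lebesgue density theorem and Fubini's theorem, the sets $A_k$ cover almost all of $A$.

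Suppose that $z,z'\in A_k$ lie on a horizontal or vertical line and $0<|z-z'|<1/k$. Each of them excludes at most a quarter of the segment between them. So some point of the segment satisfies the displayed distance bound for both, and
$$
d(\psi(z),\psi(z'))\le k|z-z'| .\tag{12}
$$

For $l\ge k$, let $A_{k,l}$ consist of those $z\in A_k$ with
$$
|\{\tau\in(-r,r):z+\tau e_1\in A_k\}|\ge\tfrac74r\quad\text{for all }0<r<1/l .
$$
These Borel sets cover almost all of $A_k$. If $z,z'\in A_{k,l}$ and $0<r=|z-z'|<1/l$, there is a number $y$ within $r$ of both $z_1$ and $z_1'$ such that $(y,z_2)$ and $(y,z_2')$ lie in $A_k$. Three applications of (12) give $d(\psi(z),\psi(z'))\le3kr$. Finally, split $A_{k,l}$ into Borel pieces of diameter less than $1/l$. ∎

The crossing principle produces a second family of curves from a first one. This lets us verify the hypothesis of Lemma 7.

**Lemma 8.** *Let $F=(f_1,f_2)\colon X\to\mathbb R^2$ be Lipschitz. Let $A\subset\mathbb R^2$ be Borel, and let $\phi\colon A\to\mathcal A_{f_1}$ be a Borel map with $F\circ\phi=\mathrm{id}$. Then $\phi(z)\in\mathcal A_{f_2}\cap R$ for almost every $z\in A$. Moreover, $\phi$ is countably Lipschitz, and so is $u\circ\phi$ for every Sobolev function $u$.*

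*Proof.* Let $\rho$ be a locally integrable upper gradient of $u$. By (11), (F1) and (F2), for almost every $s$ the set $\mathcal A_{f_1}\cap f_1^{-1}(s)$ is covered, up to an $\mathcal H^1$-null set, by countably many rectifiable arcs $\alpha$ with $\int_\alpha\rho\,ds<\infty$. Fix such an $s$. Each $u\circ\alpha$ is absolutely continuous.

Let $T_\alpha$ be the set of interior parameters $\tau$ such that $\alpha(\tau)\in R$, both $u\circ\alpha$ and $f_2\circ\alpha$ are differentiable at $\tau$, and $(f_2\circ\alpha)'(\tau)\ne0$. By Lemma 4 and the one-dimensional area formula, $f_2\circ\alpha$ maps the complement of $T_\alpha$ to a null set.

Since $f_2(\phi(s,y))=y$, it follows that $\phi(s,y)\in\bigcup_\alpha\alpha(T_\alpha)$ for almost every $y$ with $(s,y)\in A$. By (5), this union lies in $\mathcal A_{f_2}\cap R$. Fubini's theorem gives the first assertion.

Split $T_\alpha$ into countably many Borel sets $T$ on which $f_2\circ\alpha$ is bi-Lipschitz and $u\circ\alpha$ is Lipschitz. On $\{y:\phi(s,y)\in\alpha(T)\}$ we have
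$$
\phi(s,\cdot)=\alpha\circ(f_2\circ\alpha|_T)^{-1} .
$$
Hence $\phi$ and $u\circ\phi$ are countably Lipschitz on almost every vertical line.

After removing a Borel null set from $A$, we have $\phi(A)\subset\mathcal A_{f_2}$, and $u\circ\phi$ is Borel. We may then interchange $f_1$ and $f_2$ to treat horizontal lines. Lemma 7 completes the proof. ∎

A *chart* is a map $\phi$ as in Lemma 8 that is Lipschitz, has compact domain, and takes values in $R$. A chart is bi-Lipschitz, since $F$ is a Lipschitz left inverse.

**Proposition 9.** *Countably many chart images cover $\mathcal H^2$-almost all of $R$.*

*Proof.* Fix $i,j$ and let $F=(d_i,d_j)$. By (F1), there is a Borel set $G\subset\mathbb R^2$ of full measure over which $F$ has countable fibres. By the Lusin–Novikov and Lusin–Souslin theorems [Ke, 18.10 and 15.1], $\mathcal A_{d_i}\cap F^{-1}(G)$ is a countable union of Borel sets on which $F$ is injective, with Borel image and Borel inverse. Apply Lemma 8 to these inverses.

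Doing this for all $i,j$ gives countably many charts. The union $S\subset R$ of their images satisfies
$$
|(d_i,d_j)(\mathcal A_{d_i}\setminus S)|=0\quad\text{for all }i,j .
$$
Put $E_{i,s}=(\mathcal A_{d_i}\cap d_i^{-1}(s))\setminus S$. By Fubini's theorem, for almost every $s$ we have $|d_j(E_{i,s})|=0$ for all $j$. For any rectifiable curve $\gamma$, all the derivatives $(d_j\circ\gamma)'$ then vanish almost everywhere on $\gamma^{-1}(E_{i,s})$. By (F4), this parameter set is null. By (11),
$$
\mathcal H^1(E_{i,s})=0\quad\text{for all }i\text{ and almost every }s .\tag{13}
$$

We finish with a density argument modelled on [MR, Section 3]. Let $x\in R_k$. Choose a disc $D$ with $x\in D^\circ$ and $\operatorname{diam}D<1/k$. Let $r>0$ satisfy $B(x,4r)\subset D^\circ$, and choose $i$ with $d_i(x)<r$.

For almost every $s\in(2r,3r)$, Lemma 1(b) gives a disc $D'\subset D$ containing $x$ with $\partial D'\subset d_i^{-1}(s)$. Then $\operatorname{dist}(x,\partial D')\ge r$, so $\mathcal H^1(\partial D')\ge r/k$. Also $\partial D'\subset\mathcal A_{d_i}\cap B(x,4r)$. By (13) and (F1),
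$$
\mathcal H^2(S\cap B(x,4r))\ge\frac{\pi r^2}{4k}.
$$
Thus $S$ has positive lower density at every point of $R$. But $S$ has density zero at $\mathcal H^2$-almost every point outside $S$ [F, 2.10.19(4)]. Hence $\mathcal H^2(R\setminus S)=0$. ∎

## 6. Proof of Theorem B

The assertions about $R$ are Lemma 4 and Proposition 9.

**(a)** By Proposition 9, Lemma 8 and inner regularity, there are countably many charts $\phi_n\colon A_n\to E_n$ with disjoint images $E_n$, such that $u|_{E_n}$ is Lipschitz and $\mathcal H^2(R\setminus\bigcup_nE_n)=0$.

Fix a Borel null set $N\subset R$ that contains $R\setminus\bigcup_nE_n$ and the points where the derivatives in (2) fail to exist. Set $|du|=Ju=0$ on $N$.

**(b)** Let $\rho\in L^p_{\rm loc}$ be an upper gradient of $u$. We show that $|du|$ is a $p$-weak upper gradient and that $|du|\le\rho$ almost everywhere. By (F5), this suffices.

Differentiability gives $\operatorname{lip}(u|_{E_n})\le|du|$ on $E_n\setminus N$. For $p$-almost every curve $\gamma$, we have $\int_\gamma\rho\,ds<\infty$ and $|\gamma^{-1}(N)|=0$. For such a curve, $u\circ\gamma$ is absolutely continuous. By Lemma 4, almost every parameter belongs to, and is a density point of, some $\gamma^{-1}(E_n\setminus N)$. Hence $|(u\circ\gamma)'|\le|du|\circ\gamma$ almost everywhere. So $|du|$ is a $p$-weak upper gradient.

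For the second claim we slice in a dense set of directions, as in [LS]. Fix one of the charts $\phi\colon A\to E_n$, with left inverse $(f_1,f_2)$, and put $v=u\circ\phi$. For $q\in\mathbb Q$ let $f=f_2-qf_1$ and $\xi=(1,q)$. Apply Lemma 8 to $(f_1,f)$ and its right inverse $(s,y)\mapsto\phi(s,y+qs)$. It shows that $\phi(z)\in\mathcal A_f$ for almost every $z\in A$.

The line $\ell_c=\{z_2-qz_1=c\}$ has direction $\xi$, and $\phi(A\cap\ell_c)\subset f^{-1}(c)$. By (11), (F1) and (F2), for almost every $c$ the set $\phi(A\cap\ell_c)$ is covered, up to an $\mathcal H^1$-null set, by countably many rectifiable arcs $\alpha$ on which $\rho$ is integrable.

On such an arc, $\operatorname{lip}(u|_\alpha)\le\rho$ holds $\mathcal H^1$-almost everywhere. Indeed, it holds at each Lebesgue point of $\rho\circ\alpha$ where the metric speed is $1$. Differentiating at linear density points of $\ell_c\cap\phi^{-1}(\alpha)$ and using Fubini's theorem, we obtain
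$$
|\nabla v(z)\cdot\xi|\le\rho(\phi(z))\,\|\xi\|_z\quad\text{for almost every }z\in A .
$$
The multiples of the vectors $(1,q)$ are dense in $\mathbb R^2$. Hence $|du|\le\rho$ almost everywhere on $E_n$, and therefore on $X$.

**(c)** Keep the notation $\phi$, $A$, $v$, and extend $v$ to a Lipschitz function on $\mathbb R^2$. For almost every $t$, the set $A\cap v^{-1}(t)$ is countably $1$-rectifiable. At $\mathcal H^1$-almost all of its points, $\phi$ is metrically differentiable, $\nabla v\ne0$, and the tangent direction is $\nabla v^\perp$.

The area formula on these level sets, the Euclidean coarea formula, and (F4) give
$$
\begin{aligned}
\int_{\mathbb R}\int_{E_n\cap u^{-1}(t)}g\,d\mathcal H^1\,dt
&=\int_{\mathbb R}\int_{A\cap v^{-1}(t)}g(\phi(z))\frac{\|\nabla v(z)^\perp\|_z}{|\nabla v(z)|}\,d\mathcal H^1(z)\,dt\\
&=\int_Ag(\phi(z))\,\|\nabla v(z)^\perp\|_z\,dz
=\int_{E_n}g\,Ju\,d\mathcal H^2 .
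\end{aligned}
$$
This step is a case of the Ambrosio–Kirchheim coarea formula [AK, Theorem 9.4]. Sum over $n$. By Proposition 6, the set $R\setminus\bigcup_nE_n$ contributes nothing for almost every $t$. This proves (3), including the measurability of the inner integral.

It remains to compare $Ju$ with $|du|$. By homogeneity we may assume that $|du|=1$ at the point in question. Choose $\|\cdot\|_z$-unit vectors $e_1,e_2$ with $\nabla v\cdot e_1=1$ and $\nabla v\cdot e_2=0$. The expressions in (2) are invariant under linear changes of coordinates, and in the basis $e_1,e_2$ we have $Ju=|B_z|/\pi$.

The ball $B_z$ contains the convex hull of $\pm e_1,\pm e_2$, so $|B_z|\ge2$. It lies in the strip $|\xi_1|\le1$. Its vertical chords have length at most $2$, because $\|e_2\|_z=1$. So $|B_z|\le4$. The monotone function $u(x)=x_1$ attains the lower bound on $(\mathbb R^2,\ell^1)$ and the upper bound on $(\mathbb R^2,\ell^\infty)$.

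**(d)** By (11) and Lemma 4, $\mathcal H^1\big(L_t\setminus(u^{-1}(t)\cap R)\big)=0$ for almost every $t$. For weakly monotone $u$, the other inclusion is trivial.

Let $u$ be continuous, with locally integrable upper gradient $\rho$. If $u\circ\gamma$ is absolutely continuous, then (5) shows that $(u\circ\gamma)'=0$ almost everywhere on $\gamma^{-1}(X\setminus\mathcal A_u)$. Thus $\rho\chi_{\mathcal A_u}$ is a $1$-weak upper gradient of $u$. By (b) and (c), $Ju=0$ almost everywhere outside $\mathcal A_u$. Formula (3) with $g=\chi_{X\setminus\mathcal A_u}$ gives $\mathcal H^1\big((u^{-1}(t)\cap R)\setminus\mathcal A_u\big)=0$ for almost every $t$. ∎

## 7. Proof of Theorem C

As in [EIR, Section 5], we construct a Cantor set that no nonconstant rectifiable curve meets. Put $m=n-1\ge2$.

**Boxes.** For $k\ge0$, choose a family $\mathcal I_k$ of $2^k$ disjoint compact intervals of length $2^{-k-1}(1+2^{-k})$, each containing two members of $\mathcal I_{k+1}$ in its interior. The resulting Cantor set $T$ has measure $\frac12$.

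To each dyadic cube $Q\subset[0,1]^m$ of generation $k$, assign a closed cube $\widetilde Q\subset\mathbb R^m$ of side $2^{-nk}$. Do this so that the cubes assigned to the children of $Q$ are disjoint and lie in the interior of $\widetilde Q$.

The *boxes* of generation $k$ are the $2^{nk}$ sets $P=I\times\widetilde Q$, where $I\in\mathcal I_k$ and $Q$ has generation $k$. Since $m\ge2$, their boundaries have total $\mathcal H^{n-1}$-measure at most $2n\,2^{-k}$. Let $c_P$ be the centre of $Q$, and let $\widehat P$ be the parent box of $P$. Let $C_0$ be the set of points that lie in a box of every generation.

**The space.** For $P$ of generation $k\ge1$, put
$$
\eta_P=\big(1-\operatorname{dist}(\cdot,P)/\varepsilon_k\big)_+ .
$$
Choose $\varepsilon_k>0$ so small that the supports in generation $k$ are disjoint, each lies in the interior of its parent box, and $\int|\nabla\eta_P|\le2\mathcal H^{n-1}(\partial P)$. The collars $\{0<\eta_P<1\}$ are then pairwise disjoint over all generations.

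Define $\Psi\colon\mathbb R^n\to\mathbb R^m\times\mathbb R$ by
$$
\Psi=\sum_{k\ge1}\ \sum_{P\text{ of generation }k}\Big(\eta_P\,(c_P-c_{\widehat P}),\ \tfrac1k\,\eta_P(1-\eta_P)\Big).
$$
The series converges uniformly, because $|c_P-c_{\widehat P}|\le\sqrt m\,2^{-k}$ and the collars are disjoint. Let $Y\subset\mathbb R^{2n}$ be the graph of $\Psi$, with the Euclidean distance, and let $C$ be the part of $Y$ over $C_0$. Then $Y$ is homeomorphic to $\mathbb R^n$, and $u=x_1$ is monotone and $1$-Lipschitz on $Y$.

**Volume.** Off $C_0$, the map $\Psi$ is locally Lipschitz and its derivative has rank at most one almost everywhere. So the graph has Jacobian $\sqrt{1+|D\Psi|^2}$. The bound on the boundaries of the boxes gives $\int_{\mathbb R^n\setminus C_0}|D\Psi|<\infty$.

On $C_0\cap(I\times\widetilde Q)$, the map $\Psi$ takes values in $(Q-c)\times\{0\}$, where $c$ is the centre of $[0,1]^m$. Thus $C$ is covered by $2^{nk}$ sets of diameter $O(2^{-k})$, and $\mathcal H^n(C)<\infty$. Hence $\mathcal H^n$ is locally finite on $Y$.

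**Curves.** A nonconstant curve that meets $C$ crosses a collar of every sufficiently large generation $k$. In that collar its last coordinate varies by at least $1/(4k)$. So the curve has infinite length. Hence $\chi_{Y\setminus C}$ is an upper gradient of $u$.

**Level sets.** For $t\in T$, the set $C\cap u^{-1}(t)$ projects onto $[0,1]^m-c$. Its $\mathcal H^{n-1}$-measure is therefore at least $1$. ∎
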